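\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,natbib}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{example}{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\LA}{\mathrm{LA}}

\begin{document}

\title{The Depth and Reach of Lookahead: Selling to the Highest Bidders with Correlated Values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $k$-lookahead auction is the best truthful auction that sells an item only to one of the $k$ highest bidders. The share of optimal revenue that it guarantees under correlated values has been open for every $k\ge3$. We show that this share is exactly $e^{1-1/k}/(1+e^{1-1/k})$. The proof reduces the seller's problem to a trade-off between depth and reach, and builds a market in which all depths are equally profitable. We then pass the limit $e/(e+1)$ in two ways. If each bidder has at most $m$ possible values, lookahead earns a share of at least $1-(k+1)^{-1/(m-1)}$, which gives a polynomial-time approximation scheme for fixed $m$. For unrestricted $m$, a different auction earns a share $1-\varepsilon$ in quasi-polynomial time.
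\end{abstract}

\section{Introduction}\label{sec:intro}

Sellers commonly deal only with their highest bidders. When values are correlated, there is a computational reason to do so. The optimal auction solves a linear program whose size is exponential in the number of bidders, whereas the optimal auction for a shortlist of $k$ bidders is easy to find when $k$ is small. This is the $k$-lookahead auction of \citet{Ronen2001}. \citet{CHLW2011} show that it always earns at least the share
\begin{equation}\label{eq:ratio}
\frac{e^{1-1/k}}{1+e^{1-1/k}}
\end{equation}
of optimal revenue, a bound known to be tight for $k=1$ and $k=2$. \citet{DU2018} show that no $k$ guarantees more than $e/(e+1)\approx0.731$. They pose the remaining gap, for every $k\ge3$, as an open question.

This paper closes the gap: the guarantee equals \eqref{eq:ratio} for every $k$. A shortlist of three therefore guarantees about $0.661$ of optimal revenue, a shortlist of four $0.679$, and a shortlist of ten $0.711$. The answer is the same whether both auctions being compared may randomize or both must be deterministic.

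Our approach parallels the study of naive consumers by \citet{BY2026}, from which we take the language of depth and reach. Their monopolist earns a base profit from every consumer and an excess profit from those who remain naive. Deeper exploitation raises the excess profit but reaches fewer consumers. Because no depth can earn more than the optimal one, optimal profit places a ceiling on reach at every depth. Integrating this ceiling gives a distribution-free bound, and a distribution that meets the ceiling everywhere shows that the bound is sharp.

To see the same trade-off in an auction, suppose that the best excluded bidder values the item at one. An unrestricted seller can ask a high price of a shortlisted bidder and, if refused, fall back on the excluded bidder. A restricted seller must fall back on someone from the shortlist. That bidder can then buy at price one whatever he reports, so the seller loses both the information in his report and the chance to charge him more. She can limit the damage by using the fallback only when no rival's value passes a threshold. A higher threshold lets her keep more of the unrestricted seller's revenue at profiles that pass it, but fewer profiles pass.

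Section~\ref{sec:model} describes auctions as packings of price offers. Section~\ref{sec:results} derives the ceiling on reach and constructs a market that meets it. In this market any shortlisted bidder may have a high value, each bidder's low values are signals about his rivals, and the profiles at which all values are low are shared among the $k$ bidders' pricing problems. The sharing produces the term $1/k$ in \eqref{eq:ratio}.

Section~\ref{sec:design} asks how a seller can do better than $e/(e+1)$. With few possible values per bidder, a longer shortlist suffices (Section~\ref{sec:few}). The guarantee tends to one when there are $o(\log k)$ values, whereas $O(\log k)$ values bring it within any fixed distance of \eqref{eq:ratio}. With arbitrarily many values, the seller can approach optimal revenue in quasi-polynomial time by examining profiles near the reported one (Section~\ref{sec:many}).

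Parts of the analysis have close precedents. The lower bound \eqref{eq:ratio} belongs to \citet{CHLW2011}. We rederive it because its depth--reach form shows what a worst case must look like. Our market builds on that of \citet{DU2018}, in which only one bidder can have a high value. The new results are Propositions~\ref{prop:tight}, \ref{prop:few}, and \ref{prop:many}.

\section{Related Literature}\label{sec:literature}

The paper draws on two bodies of work. The first concerns optimal auctions with correlated values. \citet{Myerson1981} solves the independent case, and \citet{CM1988} obtain full surplus extraction under correlation when participation constraints are interim. With ex-post participation, \citet{Ronen2001} shows that selling only to the highest bidder earns half of optimal revenue, and \citet{RS2002} prove limits on polynomial-time ascending auctions. Finding the optimal deterministic auction is NP-hard with three bidders \citep{PP2011}. In contrast, \citet{DFK2011} compute the optimal randomized auction by linear programming. They prove that the $k$-lookahead guarantee lies between $(2k-1)/(3k-1)$ and $k/(k+1)$ and leave open whether it tends to one. \citet{DU2018} answer negatively, using a distribution with infinite support. We show that the answer is positive when the number of values is bounded. To our knowledge, the best previous guarantee of any auction that does not enumerate exponentially many profiles was the one obtained from \eqref{eq:ratio}.

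The second body of work concerns local algorithms for linear programs. Packing programs can be approximated in few parallel or distributed rounds \citep{LN1993,KMW2006,AK2009}, and such algorithms can be simulated one coordinate at a time \citep{PR2007}. \citet{HMV2016} bring local computation to mechanism design. Section~\ref{sec:many} applies these ideas to the program for the optimal auction. The update used there resembles the iterative scaling of \citet{DR1972}. It depends only on ratios of probabilities, which is all that conditional distributions reveal.

\section{The Model}\label{sec:model}

\textbf{Model Overview:} A seller has one item and faces $n$ bidders. Bidder $i$'s value lies in a finite set $V_i\subset[0,\infty)$. The profile $v\in V=\prod_iV_i$ has an arbitrary joint distribution $P$. Revenue ratios do not change when $P$ is multiplied by a constant, so we allow its total mass to differ from one.

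\medskip\noindent
\textbf{Auctions:} An auction specifies winning probabilities $\alpha_i(v)\ge0$, with $\alpha(v)\equiv\sum_i\alpha_i(v)\le1$, and expected payments $p_i(v)$. It must be truthful and individually rational: for all $i$, $v\in V$, and $v_i'\in V_i$,
\[
v_i\alpha_i(v)-p_i(v)\ \ge\ \max\bigl\{0,\ v_i\alpha_i(v_i',v_{-i})-p_i(v_i',v_{-i})\bigr\}.
\]
It is \emph{deterministic} if every $\alpha_i(v)$ is zero or one. Its revenue is $\sum_vP(v)\sum_ip_i(v)$, and $\OPT$ is the highest revenue of any auction.

\medskip\noindent
\textbf{Rays and Shadow Prices:} Fix a bidder $i$, the other values $v_{-i}$, and a price $u\in V_i$. The corresponding \emph{ray} $r$ consists of the profiles $(v_i,v_{-i})$ with $v_i\ge u$, at which $i$ would accept that price. Its \emph{weight} is $w_r=uP(r)$. A \emph{plan} assigns a number $y_r\ge0$ to each ray so that $\sum_{r\ni v}y_r\le1$ at every profile. A function $\lambda:V\to[0,\infty)$ is a system of \emph{shadow prices} if $\sum_{v\in r}\lambda(v)\ge w_r$ for every ray. The following facts are standard. Appendix~\ref{app:model} proves them for completeness.

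\begin{lemma}\label{lem:plans}
\begin{enumerate}[(a)]
\item Every plan defines an auction with revenue $\sum_rw_ry_r$. In it, each ray $r\ni v$ of bidder $i$, with price $u$, adds $y_r$ to $\alpha_i(v)$ and $uy_r$ to $p_i(v)$. Conversely, every auction has the same winning probabilities as some plan whose payments are weakly higher at every profile.
\item For any plan and any shadow prices, $\sum_rw_ry_r\le\sum_v\lambda(v)\alpha(v)$. Optimal revenue equals the minimum of $\sum_v\lambda(v)$ over all systems of shadow prices.
\end{enumerate}
\end{lemma}

\noindent
\textbf{Lookahead and Cells:} Let $2\le k<n$. Rank bidders by value, breaking ties by index, and call the first $k$ the \emph{shortlist}. The $k$-lookahead auction maximizes revenue among auctions that sell only to shortlisted bidders. Denote its revenue by $\LA_k$, and define its \emph{guarantee} as
\[
\gamma_k\equiv\inf\ \LA_k/\OPT,
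\]
where the infimum is over all markets with $\OPT>0$. Define $\gamma_k^{\det}$ in the same way with both auctions required to be deterministic.

A \emph{cell} $C$ is the set of profiles with a given shortlist and given values of the excluded bidders. Its \emph{floor} $g$ is the highest excluded value. A cell is itself a market with $k$ bidders, all of whose values are at least $g$. Let $R_C$ be the optimal revenue in this market under the restriction of $P$.

\begin{lemma}\label{lem:cells}
We have $\LA_k=\sum_CR_C$. Moreover, for every auction on $V$ and every cell $C$, there is a plan for the shortlisted bidders on $C$, with total payment $\pi(v)$ and total winning probability $\alpha(v)$, such that the auction collects at most
\begin{equation}\label{eq:cell}
\pi(v)+g\bigl[1-\alpha(v)\bigr]
\end{equation}
at each $v\in C$. Both statements remain true if all auctions and plans are required to be deterministic.
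\end{lemma}

\section{Revenue Analysis}\label{sec:results}

We first obtain the ceiling on reach and the guarantee that it implies. We then construct a market that meets the ceiling. Throughout, $c\equiv1-1/k$.

\subsection{Depth and Reach}

Fix a cell with positive mass and a positive floor, and normalize both to one. Write $R=R_C$. Apply Lemma~\ref{lem:cells} to the optimal unrestricted auction, and let $Z(v)\ge1$ be the highest value at $v$. A threshold $t>1$ has \emph{depth} $x=1-1/t$, the share of $t$ that is a markup over the floor. Its \emph{reach} is the revenue that the plan collects at profiles passing the threshold:
\[
\rho(x)\equiv\mathbb E\bigl[\pi\cdot\mathbf 1\{1-1/Z\ge x\}\bigr].
\]

\begin{lemma}\label{lem:depth}
The unrestricted auction earns at most $1+\int_0^1\rho(x)\,dx$ in the cell. For every $x\in(0,1)$,
\[
R\ge\rho(x)\qquad\text{and}\qquad R\ge1+c\,x\,\rho(x).
\]
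\end{lemma}

The last expression has the form of the monopolist's profit in \citet{BY2026}: a base amount plus depth times reach. It is earned by mixing the fixed-price and pivot auctions developed by \citet{DFK2011} and \citet{CHLW2011}. The factor $c$ is the probability that a randomly chosen fallback bidder is not the highest bidder. Optimality of $R$ now gives the ceiling
\begin{equation}\label{eq:ceiling}
\rho(x)\le\min\Bigl\{R,\ \frac{R-1}{c\,x}\Bigr\},
\end{equation}
and integrating it yields the known guarantee.

\begin{prop}[\citealp{CHLW2011}]\label{prop:lower}
Both $\gamma_k$ and $\gamma_k^{\det}$ are at least $1/(1+e^{-c})$.
\end{prop}

\subsection{The Worst-Case Market}\label{sec:worst}

It is not evident that the factor $c$ is necessary when $k\ge3$. The seller might use the reports to steer the fallback away from the highest bidder. In the market of \citet{DU2018} she can do so, because she knows who that bidder is. Our main result is that in general she cannot.

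\begin{prop}\label{prop:tight}
For every $\delta>0$ there is a constant $B_\delta$ with the following property. For all $n>k\ge2$, there is a market with at most $B_\delta\ln k$ values per bidder in which $\LA_k$ is at most $1/(1+e^{-c})+\delta$ times the revenue of a deterministic auction. Consequently,
\[
\gamma_k=\gamma_k^{\det}=\frac{e^{1-1/k}}{1+e^{1-1/k}}.
\]
\end{prop}

We describe the market here in its limiting form, and Appendix~\ref{app:results} gives the exact version. There are $k$ strong bidders and a weak bidder whose value is one. A strong bidder is either \emph{low}, with a value just above one, or \emph{high}, and at most one is high. When bidder $i$'s rivals are low, the small differences in their values reveal the largest value that $i$ can have. His high values up to that point all earn the same revenue as prices, and we normalize this revenue to one.

Fix $x_0\in(0,1)$. We arrange that each bidder is high with mass $1-x_0$, and that his largest possible value has depth at least $x$ with probability $\min\{1,x_0/x\}$. We then place mass $x_0$ on profiles at which everyone is low. Each bidder now also yields revenue one at price one. The same mass $x_0$ serves this purpose for all $k$ bidders, so total mass is $k-(k-1)x_0$. If each bidder is charged his largest possible value, reach at depth $x\ge x_0$ is $kx_0/x$. Base revenue plus $c\,x\,\rho(x)$ is therefore
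\[
k-(k-1)x_0+c\,x\cdot\frac{kx_0}{x}=k
\]
at every such depth.

This calculation covers only the auctions in Lemma~\ref{lem:depth}. The proof uses shadow prices to show that no auction for the shortlist earns more than $k$. An unrestricted seller also earns $k$ from the strong bidders, and she sells to the weak bidder whenever they decline. This adds $x_0+kx_0\ln(1/x_0)$. The choice $x_0=e^{-c}$ makes the addition $ke^{-c}$.

\section{Design Analysis}\label{sec:design}

No shortlist guarantees more than $e/(e+1)$. We consider two responses to this limit, both in the oracle model \citep{RS2002,DFK2011}. The seller knows the sets $V_i$, each of which has at most $m\ge2$ elements. She may fix the values of some bidders and ask for the conditional distribution of the rest. The oracle returns it or reports that the conditioning event has probability zero. She must compute winning probabilities and payments only at the reported profile.

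\subsection{Few Values}\label{sec:few}

In the worst-case market, a fallback offer to a low bidder remains available when he reports a slightly higher value, and there it displaces a profitable sale to a rival. An offer at the bidder's highest possible value has no such cost. With few values and many bidders, a market cannot make the offers to all of them costly.

\begin{prop}\label{prop:few}
If each bidder has at most $m$ values, then
\[
\LA_k\ge\Bigl[1-(k+1)^{-1/(m-1)}\Bigr]\OPT.
\]
\end{prop}

The bound places no restriction on the magnitudes of the values or on their correlation. Taking $k=\lceil\varepsilon^{-(m-1)}\rceil$ gives a share $1-\varepsilon$ of optimal revenue.\footnote{If $n\le k$, the seller solves the unrestricted problem directly.} The seller selects the shortlist, makes one query, and solves a linear program with at most $km^k$ variables. For fixed $m$, this is a polynomial-time approximation scheme, although $P$ may have $m^n$ profiles in its support.

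Propositions~\ref{prop:tight} and \ref{prop:few} together locate the transition at $m$ of order $\log k$. For $m=2$, Proposition~\ref{prop:few} gives the ratio $k/(k+1)$, which appears as an upper bound in \citet{DFK2011}. The next example shows that it is exact in this case.

\begin{example}
Each of $k$ bidders has value $1+\eta$ or $H>1+\eta$, and one more bidder has value $1$. The all-low profile has mass $1$, and each profile with exactly one high bidder has mass $1/H$. Charging $H$ and falling back on the last bidder earns $k+1$. Placing $(1+\eta)(1+1/H)$ on each profile with exactly one high bidder gives shadow prices for the only cell. Hence $\LA_k\le k(1+\eta)(1+1/H)$, which tends to $k$ as $\eta\to0$ and $H\to\infty$.
\end{example}

\subsection{Many Values}\label{sec:many}

When $m$ is large, the seller must be willing to sell outside the shortlist. She can decide when to do so without examining all of $P$.

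\begin{prop}\label{prop:many}
For every $\varepsilon\in(0,1)$, there is an auction with revenue at least $(1-\varepsilon)\OPT$ whose outcome at any profile can be computed with
\[
\exp\Bigl(O\bigl(\varepsilon^{-3}\log^3(nm/\varepsilon)\bigr)\Bigr)
\]
arithmetic operations and queries.\footnote{We count the extraction of a root as one operation.} Each query asks for the conditional distribution of at most two bidders.
\end{prop}

The seller begins by making every offer with a small probability. She assigns each profile a provisional shadow price that rises steeply as the item becomes fully allocated there. She then expands offers whose weight exceeds the sum of their shadow prices and contracts the others. The average plan is nearly optimal after polylogarithmically many rounds. In each round an offer responds only to offers that it meets, so the outcome at a profile depends on a limited part of $P$. Truthfulness is exact, because the computations at different profiles evaluate the same plan.

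\section{Conclusion}

Restricting a sale to the $k$ highest bidders costs, in the worst case, exactly a share $1/(1+e^{1-1/k})$ of optimal revenue. Above the floor, the unrestricted seller collects the area under the reach curve. The restricted seller collects a fraction $1-1/k$ of one rectangle under it, and in the worst market she can do no better.

For long shortlists, this loss depends on bidders having many possible values. It vanishes as $k$ grows when the number of values is bounded, and it can always be avoided in quasi-polynomial time by selling outside the shortlist. We have not determined whether a guarantee above $e/(e+1)$ is possible in time polynomial in both $n$ and $m$.

\begin{thebibliography}{99}
\bibitem[Awerbuch and Khandekar(2009)]{AK2009} Awerbuch, B., and R. Khandekar. 2009. ``Stateless Distributed Gradient Descent for Positive Linear Programs.'' \emph{SIAM Journal on Computing} 38.
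\bibitem[Balzer and Young(2026)]{BY2026} Balzer, B., and B. Young. 2026. ``The Depth and Reach of Exploitation: Contracting with Endogenously Naive Consumers.'' arXiv:2609.25509.
\bibitem[Chen et al.(2011)]{CHLW2011} Chen, X., G. Hu, P. Lu, and L. Wang. 2011. ``On the Approximation Ratio of $k$-Lookahead Auction.'' \emph{Proceedings of WINE}.
\bibitem[Cr\'emer and McLean(1988)]{CM1988} Cr\'emer, J., and R. McLean. 1988. ``Full Extraction of the Surplus in Bayesian and Dominant Strategy Auctions.'' \emph{Econometrica} 56.
\bibitem[Darroch and Ratcliff(1972)]{DR1972} Darroch, J., and D. Ratcliff. 1972. ``Generalized Iterative Scaling for Log-Linear Models.'' \emph{Annals of Mathematical Statistics} 43.
\bibitem[Dobzinski et al.(2011)]{DFK2011} Dobzinski, S., H. Fu, and R. Kleinberg. 2011. ``Optimal Auctions with Correlated Bidders Are Easy.'' \emph{Proceedings of STOC}.
\bibitem[Dobzinski and Uziely(2018)]{DU2018} Dobzinski, S., and N. Uziely. 2018. ``Revenue Loss in Shrinking Markets.'' \emph{Proceedings of EC}. arXiv:1706.08148.
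\bibitem[Hassidim et al.(2016)]{HMV2016} Hassidim, A., Y. Mansour, and S. Vardi. 2016. ``Local Computation Mechanism Design.'' \emph{ACM Transactions on Economics and Computation} 4.
\bibitem[Kuhn et al.(2006)]{KMW2006} Kuhn, F., T. Moscibroda, and R. Wattenhofer. 2006. ``The Price of Being Near-Sighted.'' \emph{Proceedings of SODA}.
\bibitem[Luby and Nisan(1993)]{LN1993} Luby, M., and N. Nisan. 1993. ``A Parallel Approximation Algorithm for Positive Linear Programming.'' \emph{Proceedings of STOC}.
\bibitem[Myerson(1981)]{Myerson1981} Myerson, R. 1981. ``Optimal Auction Design.'' \emph{Mathematics of Operations Research} 6.
\bibitem[Papadimitriou and Pierrakos(2011)]{PP2011} Papadimitriou, C., and G. Pierrakos. 2011. ``On Optimal Single-Item Auctions.'' \emph{Proceedings of STOC}.
\bibitem[Parnas and Ron(2007)]{PR2007} Parnas, M., and D. Ron. 2007. ``Approximating the Minimum Vertex Cover in Sublinear Time and a Connection to Distributed Algorithms.'' \emph{Theoretical Computer Science} 381.
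\bibitem[Ronen(2001)]{Ronen2001} Ronen, A. 2001. ``On Approximating Optimal Auctions.'' \emph{Proceedings of EC}.
\bibitem[Ronen and Saberi(2002)]{RS2002} Ronen, A., and A. Saberi. 2002. ``On the Hardness of Optimal Auctions.'' \emph{Proceedings of FOCS}.
\end{thebibliography}

\appendix

\section{Plans, Shadow Prices, and Cells}\label{app:model}

\begin{proof}[Proof of Lemma~\ref{lem:plans}]
(a) Fix $i$ and $v_{-i}$. List $V_i$ as $u_1<u_2<\cdots$, and write $y_\ell$ for the number assigned to the ray with price $u_\ell$. Under a plan, reporting $v_i'$ gives utility $\sum_{u_\ell\le v_i'}y_\ell(v_i-u_\ell)$. This is maximized, and is nonnegative, at $v_i'=v_i$. Summing payments over profiles gives revenue $\sum_rw_ry_r$.

Conversely, take any auction, and write $\alpha_\ell$ and $p_\ell$ for bidder $i$'s outcome at $u_\ell$, with $\alpha_0=p_0=0$. Adding the two truthfulness constraints between adjacent values shows that $y_\ell\equiv\alpha_\ell-\alpha_{\ell-1}\ge0$. Individual rationality for $\ell=1$, and truthfulness for $\ell>1$, give $p_\ell-p_{\ell-1}\le u_\ell y_\ell$. The numbers $y_\ell$ therefore form a plan with the same winning probabilities and weakly higher payments.

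(b) We have $\sum_rw_ry_r\le\sum_ry_r\sum_{v\in r}\lambda(v)=\sum_v\lambda(v)\alpha(v)$. The second statement is linear programming duality.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cells}]
Fix the excluded bidders and their values. The other $k$ bidders form the shortlist exactly when each outranks the best excluded bidder. A cell is thus a product of upper segments of their value sets. It follows that a ray of bidder $i$ that starts where $i$ is shortlisted stays in one cell and is a ray of that cell. Conversely, every ray of a cell is a ray of $V$ of this kind. A plan sells only to the shortlist exactly when it uses only these rays. Since cells are disjoint, the problem separates and $\LA_k=\sum_CR_C$.

For the second statement, restrict the auction to $C$ and to the shortlisted bidders, and apply Lemma~\ref{lem:plans}(a) there. These bidders pay at most $\pi(v)$. Excluded bidders win with total probability at most $1-\alpha(v)$ and have values at most $g$, so they pay at most $g[1-\alpha(v)]$. Neither argument changes any winning probability, so both preserve determinism.
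\end{proof}

\section{Proofs for Section~\ref{sec:results}}\label{app:results}

\begin{proof}[Proof of Lemma~\ref{lem:depth}]
Under the plan, $0\le\pi\le Z\alpha$. By \eqref{eq:cell}, the unrestricted auction earns at most
\[
\mathbb E[\pi+1-\alpha]\le1+\mathbb E\bigl[\pi(1-1/Z)\bigr]=1+\int_0^1\rho(x)\,dx.
\]
The plan is an auction on the cell, so $R\ge\mathbb E[\pi]\ge\rho(x)$.

Let $t=1/(1-x)$. Fix a shortlisted bidder $j$, and let $E_j$ be the event that some other shortlisted bidder has value at least $t$. Consider two auctions, both of which sell to $j$ at price $1$ outside $E_j$.

On $E_j$, the first auction sells at price $t$ to the lowest-indexed bidder other than $j$ whose value is at least $t$. Each bidder faces a price that does not depend on his own report, so this auction is truthful.

On $E_j$, the second auction allocates as the plan does. Bidder $j$ cannot affect $E_j$, so he faces either the plan's offers or the price $1$. A bidder $i\ne j$ faces the plan's offers if a third bidder has value at least $t$. Otherwise he faces those offers with every price below $t$ raised to $t$. This auction is truthful and collects at least $\pi$ on $E_j$.

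Run the first auction with probability $1/t$ and the second with probability $x=1-1/t$. Revenue at each profile is at least $1+x\pi\mathbf 1_{E_j}$. Now choose $j$ uniformly. If $Z\ge t$, then $E_j$ holds for at least $k-1$ choices of $j$. Expected revenue is therefore at least $1+cx\rho(x)$. If the plan is deterministic, so is each auction in this mixture, and one of them earns at least the average. Thus the lemma also holds for deterministic auctions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
In a cell with zero floor or zero mass, the unrestricted auction earns at most $R_C$ by \eqref{eq:cell}. In any other cell, Lemma~\ref{lem:depth} and \eqref{eq:ceiling} bound its normalized revenue by
\[
1+\int_0^{e^{-c}}R\,dx+\int_{e^{-c}}^1\frac{R-1}{cx}\,dx=(1+e^{-c})R.
\]
Undo the normalization and sum over cells.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tight}]
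Fix $\eta\in(0,1/4)$ and an integer $d\ge20$, and let $b=\lfloor de^{-c}\rfloor$. Since $c\in[1/2,1)$, we have $0.3d\le b\le d-2$. Bidders $1,\dots,k$ are strong. Bidder $k+1$ has value $1$, and any further bidders have value $0$.

\medskip\noindent\emph{High values.} Let $q_a=1-b/a$ for $b\le a\le d$, so that $q_b=0$. The high values are $t_a=1/q_a$ for $a\in\{b+1,\dots,d\}$. They decrease in $a$, and $t_d\ge1/0.7>1+\eta$. For each \emph{class} $h\in\{1,\dots,d\}$, let $h^+=\max\{h,b+1\}$ and put the following mass on $t_a$:
\[
f_h(a)=\begin{cases}0,&a<h,\\ q_a,&a=h,\\ q_a-q_{a-1},&a>h.\end{cases}
\]
The largest value with positive mass is $t_{h^+}$. We use two identities:
\begin{align}
\sum_{a'=b+1}^{a}f_h(a')&=q_a\qquad\text{for }a\ge h^+,\label{eq:tail}\\
\sum_{h=1}^df_h(a)&=q_a+(a-1)(q_a-q_{a-1})=(a-b)-(a-1-b)=1.\label{eq:period}
\end{align}

\medskip\noindent\emph{Low values.} Let
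\[
\theta=(1+\eta)^{-1/d},\qquad N=d+\Bigl\lceil\frac{d\ln(k/\eta)}{\ln(1+\eta)}\Bigr\rceil.
\]
A low bidder has a \emph{signal} $s\in\{1,\dots,N\}$ and value $1+\eta s/N$. Let $\sigma$ be the probability distribution on signals with $\sigma(s)$ proportional to $\theta^s$. For a vector of signals, $\sigma$ denotes the product of their probabilities. Call a signal \emph{late} if it exceeds $N-d$. The probability of a late signal is
\begin{equation}\label{eq:late}
\frac{\theta^{N-d}-\theta^N}{1-\theta^N}\le\theta^{N-d}\le\frac\eta k.
\end{equation}

\medskip\noindent\emph{The distribution.} Let $h(s_{-i})\in\{1,\dots,d\}$ be congruent modulo $d$ to the sum of the signals of the $k-1$ strong bidders other than $i$. Define $P$ as follows.
\begin{itemize}
\item If all strong bidders are low, with signals $s$, the mass is $(b/d)\,\sigma(s)$.
\item If bidder $i$ has value $t_a$ and the others are low, with signals $s_{-i}$, the mass is $f_{h(s_{-i})}(a)\,\sigma(s_{-i})$.
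\item If two or more bidders are high, the mass is zero.
\end{itemize}
Call a profile of the second kind a \emph{peak} if $a=h(s_{-i})^+$. There is one peak for each pair $(i,s_{-i})$. The strong bidders always form the shortlist, so there is a single cell.

\medskip\noindent\emph{Lookahead revenue.} Define $\lambda$ as the sum of two terms. The first is $(1+\eta)^2\sigma(s_{-i})$ at the peak for $(i,s_{-i})$. The second is $(1+\eta)P(v)$ at every profile $v$ with one high bidder and at least one late signal. Both are zero elsewhere. By \eqref{eq:tail} and \eqref{eq:late},
\[
\sum_v\lambda(v)\le k(1+\eta)^2+k(1+\eta)\eta\le k(1+\eta)^3.
\]
We verify that $\lambda$ is a system of shadow prices for the cell. Consider a ray of a strong bidder $j$. It has weight zero if two of his rivals are high, which leaves two cases.

Suppose first that all of $j$'s rivals are low, and let $h=h(s_{-j})$. A ray with price above $t_{h^+}$ has weight zero. Every other ray contains the peak for $(j,s_{-j})$. If its price is a high value $t_a$, its weight is $t_aq_a\sigma(s_{-j})=\sigma(s_{-j})$ by \eqref{eq:tail}. If its price is a low value, its weight is at most
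\[
(1+\eta)\Bigl(\frac bd+q_d\Bigr)\sigma(s_{-j})=(1+\eta)\sigma(s_{-j}).
\]
Either way, the first term of $\lambda$ at the peak covers the weight.

Suppose next that exactly one rival $i$ is high, with value $t_a$. Only low values of $j$ have positive mass, so we may assume that the price is low, and hence at most $1+\eta$. Let $\sigma'$ be the product of the probabilities of the signals other than those of $i$ and $j$, with $\sigma'=1$ if $k=2$. Starting from the bottom of the ray, divide $j$'s signals into blocks of $d$ consecutive signals and a remainder of fewer than $d$. Every signal in the remainder is late, so the second term of $\lambda$ covers that part of the weight.

Consider a block whose first signal is $s_0$. The class $h(s_{-i})$ takes each value in $\{1,\dots,d\}$ once on the block. Since $\sigma$ is decreasing, \eqref{eq:period} shows that the block has mass at most $\sigma'\sigma(s_0)$. It therefore contributes at most $(1+\eta)\sigma'\sigma(s_0)$ to the weight. The profile in the block with class $h=a$ is a peak, and the first term of $\lambda$ there is at least
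\[
(1+\eta)^2\sigma'\sigma(s_0)\theta^d=(1+\eta)\sigma'\sigma(s_0).
\]
Thus every block is covered. By Lemmas~\ref{lem:plans}(b) and \ref{lem:cells},
\begin{equation}\label{eq:LAbound}
\LA_k\le k(1+\eta)^3.
\end{equation}

\medskip\noindent\emph{Unrestricted revenue.} Offer each strong bidder $i$ the price $t_{h(s_{-i})^+}$ if all his rivals are low, and make him no offer otherwise. At most one offer is accepted, because a bidder who accepts is high. If none is accepted, sell to bidder $k+1$ at price $1$. This auction is deterministic, truthful, and individually rational. By \eqref{eq:tail}, each strong bidder yields revenue $1$. Bidder $k+1$ yields
\[
\frac bd+k\sum_{h=1}^d\Pr(h)\,(q_d-q_{h^+}),
\]
where $\Pr(h)$ is the probability of class $h$ under independent signals drawn from $\sigma$.

Divide $\{1,\dots,N\}$ into blocks as before. The full blocks have probability at least $1-\eta$ by \eqref{eq:late}. Within a block, each residue modulo $d$ has a share of at least $\theta^d/d\ge(1-\eta)/d$. Conditioning on all signals but one therefore gives $\Pr(h)\ge(1-\eta)^2/d$. Moreover, the terms $q_d-q_{h^+}$ are nonnegative, and
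\[
\sum_{h=1}^d(q_d-q_{h^+})=\sum_{h=1}^d\Bigl(\frac b{h^+}-\frac bd\Bigr)=b\sum_{a=b+2}^d\frac1a\ge b\ln\frac{d+1}{b+2}.
\]
The auction's revenue is thus at least
\begin{equation}\label{eq:OPTbound}
k\left[1+(1-\eta)^2\,\frac bd\Bigl(\frac1k+\ln\frac{d+1}{b+2}\Bigr)\right].
\end{equation}

\medskip\noindent\emph{The limit.} We have $|b/d-e^{-c}|\le1/d$ and $e^{-c}\ge1/e$. As $d\to\infty$ and $\eta\to0$, the bracket in \eqref{eq:OPTbound} therefore converges, uniformly in $k$, to
\[
1+e^{-c}\Bigl(\frac1k+c\Bigr)=1+e^{-c}.
\]
Hence $d$ and $\eta$ can be chosen as functions of $\delta$ alone so that the ratio of \eqref{eq:LAbound} to \eqref{eq:OPTbound} is at most $1/(1+e^{-c})+\delta$. Each bidder then has at most $N+d\le B_\delta\ln k$ values. Since \eqref{eq:LAbound} covers randomized auctions and \eqref{eq:OPTbound} is earned by a deterministic one, this bounds both $\gamma_k$ and $\gamma_k^{\det}$ from above. Proposition~\ref{prop:lower} gives equality.
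\end{proof}

\section{Proofs for Section~\ref{sec:design}}

\subsection*{C.1\quad Few Values}

For a real function $\xi$, write $\xi^+$ and $\xi^-$ for its positive and negative parts.

\begin{lemma}\label{lem:count}
Let $C$ be a market with $k$ bidders, each with at most $m$ values. Suppose that $\xi:C\to\mathbb R$ has a nonnegative sum on every ray. Then
\[
\sum_v\xi^+(v)\ \ge\ \bigl[(k+1)^{1/(m-1)}-1\bigr]\sum_v\xi^-(v).
\]
\end{lemma}

\begin{proof}
Give each bidder's highest value rank $m$, his next value rank $m-1$, and so on. Let $M_\ell(v)$ be the number of bidders whose rank at $v$ is at least $\ell$. Then $M_1(v)=k$. If $\xi(v)<0$, then $M_m(v)=0$, since otherwise $v$ alone would form a ray.

Fix $\ell\in\{1,\dots,m-1\}$. Take $v$ with $\xi(v)<0$ and a bidder $j$ of rank $\ell$ at $v$. The ray of $j$ starting at $v$ gives $\xi^-(v)\le\sum_z\xi^+(z)$, where $z$ ranges over the other profiles on that ray. Each such $z$ has $M_{\ell+1}(z)=M_{\ell+1}(v)+1$. Hence
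\[
\frac{\xi^-(v)}{M_{\ell+1}(v)+1}\le\sum_z\frac{\xi^+(z)}{M_{\ell+1}(z)}.
\]
Sum over all such pairs $(v,j)$. A profile $v$ appears on the left $M_\ell(v)-M_{\ell+1}(v)$ times. A profile $z$ appears on the right at most $M_{\ell+1}(z)$ times, because $j$ must have rank above $\ell$ at $z$, and $z$ and $j$ determine $v$. Therefore
\[
\sum_v\xi^-(v)\left[\frac{M_\ell(v)+1}{M_{\ell+1}(v)+1}-1\right]\le\sum_z\xi^+(z).
\]
Average this inequality over $\ell$. Whenever $\xi(v)<0$, the $m-1$ ratios on the left have product $k+1$. Their arithmetic mean is thus at least $(k+1)^{1/(m-1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:few}]
Fix a cell $C$ with floor $g$. By Lemma~\ref{lem:plans}(b), it has shadow prices with $\sum_{v\in C}\lambda(v)=R_C$. Let $\xi=\lambda-gP$. Every ray of the cell has price at least $g$, so $\xi$ has a nonnegative sum on every ray. Write $G=(k+1)^{1/(m-1)}$. Since $\xi^+\le\lambda$, Lemma~\ref{lem:count} gives $\sum_v\xi^-(v)\le R_C/(G-1)$.

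By Lemmas~\ref{lem:cells} and \ref{lem:plans}(b), the optimal unrestricted auction earns in this cell at most
\[
\sum_{v\in C}\Bigl(\lambda(v)\alpha(v)+gP(v)[1-\alpha(v)]\Bigr)
\le\sum_{v\in C}\bigl[\lambda(v)+\xi^-(v)\bigr]\le\frac G{G-1}R_C.
\]
Summing over cells gives $\LA_k\ge(1-1/G)\OPT$.
\end{proof}

\subsection*{C.2\quad Many Values}

\begin{proof}[Proof of Proposition~\ref{prop:many}]
It suffices to obtain revenue $(1-5\varepsilon)\OPT$ for $\varepsilon\in(0,1/5)$. Discard all rays of weight zero and all profiles that lie on no remaining ray. Let $\Delta=nm$. Each ray contains at most $m$ profiles, and each profile lies on at most $\Delta$ rays. Thus $y_r\equiv1/\Delta$ is a plan, and $\sum_rw_r\le\Delta\,\OPT$. Let $W(v)=\sum_{r\ni v}w_r$, so that $\sum_vW(v)\le\Delta^2\OPT$. Set
\[
\beta=\bigl\lceil\varepsilon^{-1}\ln(\Delta^2/\varepsilon)\bigr\rceil,\qquad
T=\bigl\lceil2(\beta+1)\varepsilon^{-2}\ln(2\Delta)\bigr\rceil.
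\]
Then
\begin{equation}\label{eq:small}
(1-\varepsilon)^\beta\sum_vW(v)\le\varepsilon\,\OPT.
\end{equation}
Start from $y^0_r=1/(2\Delta)$. For $\tau=0,1,\dots$, define
\[
\alpha_\tau(v)=\sum_{r\ni v}y_r^\tau,\qquad
\phi_r^\tau=\frac1{w_r}\sum_{v\in r}W(v)\alpha_\tau(v)^\beta,\qquad
y_r^{\tau+1}=y_r^\tau\,(\phi_r^\tau)^{-1/\beta}.
\]
All these numbers are positive. Also define
\[
U_\tau=\sum_rw_ry_r^\tau,\qquad
D_\tau=\sum_vW(v)\alpha_\tau(v)^\beta,\qquad
A_\tau=\sum_vW(v)\alpha_\tau(v)^{\beta+1}=\sum_rw_ry_r^\tau\phi_r^\tau.
\]
A bar denotes the average over $\tau=0,\dots,T-1$. The auction is the one defined by $\bar y$, and its revenue is $\bar U$.

\medskip\noindent\emph{Feasibility.} If $v\in r$, then $W(v)\ge w_r$, so $\phi_r^\tau\ge\alpha_\tau(v)^\beta$. Hence $\alpha_{\tau+1}(v)\le\sum_{r\ni v}y_r^\tau/\alpha_\tau(v)=1$. Every $y^\tau$ is therefore a plan, and so is $\bar y$.

\medskip\noindent\emph{A lower bound on $\bar A$.} The update gives $\prod_{\tau<T}\phi_r^\tau=(y_r^0/y_r^T)^\beta\ge(2\Delta)^{-\beta}$. By the inequality of arithmetic and geometric means, $\bar\phi_r\ge(2\Delta)^{-\beta/T}\ge1-\varepsilon$. The average of $W(v)\alpha_\tau(v)^\beta/(1-\varepsilon)$ is thus a system of shadow prices, and Lemma~\ref{lem:plans}(b) gives $\bar D\ge(1-\varepsilon)\OPT$. Separating the profiles with $\alpha_\tau(v)\ge1-\varepsilon$ from the rest and using \eqref{eq:small} gives $D_\tau\le A_\tau/(1-\varepsilon)+\varepsilon\,\OPT$. Hence
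\begin{equation}\label{eq:Abar}
\bar A\ge(1-\varepsilon)(1-2\varepsilon)\OPT\ge(1-3\varepsilon)\OPT.
\end{equation}

\medskip\noindent\emph{From $\bar A$ to revenue.} Let $\Phi_\tau=U_\tau-A_\tau/(\beta+1)$. Fix $\tau$, drop it from $y_r^\tau$ and $\phi_r^\tau$, and write $\mu_r=\phi_r^{-1/\beta}$. Jensen's inequality with weights $y_r/\alpha_\tau(v)$ gives
\[
\alpha_{\tau+1}(v)^{\beta+1}\le\alpha_\tau(v)^\beta\sum_{r\ni v}y_r\mu_r^{\beta+1}.
\]
Multiplying by $W(v)$ and summing yields $A_{\tau+1}\le\sum_rw_ry_r\phi_r\mu_r^{\beta+1}=U_{\tau+1}$. Consequently,
\begin{align*}
(\beta+1)(\Phi_{\tau+1}-\Phi_\tau)
&\ge\sum_rw_ry_r\bigl[\beta(\mu_r-1)+\phi_r-1\bigr]\\
&\ge\sum_rw_ry_r\bigl[\phi_r-1-\ln\phi_r\bigr]\\
&\ge\sum_rw_ry_r\bigl[\varepsilon\phi_r+\ln(1-\varepsilon)\bigr]
\ \ge\ \varepsilon A_\tau-\frac{\varepsilon}{1-\varepsilon}U_\tau.
\end{align*}
The last three steps apply $\ln z\le z-1$ at $z=\mu_r$, $z=(1-\varepsilon)\phi_r$, and $z=1/(1-\varepsilon)$, respectively. Now $\Phi_T\le U_T\le\OPT$. Also $\Phi_0\ge-\OPT$ by \eqref{eq:small}, because $\alpha_0\le1/2$. Summing over $\tau<T$ gives
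\[
\bar A-\frac{\bar U}{1-\varepsilon}\le\frac{2(\beta+1)}{\varepsilon T}\OPT\le\varepsilon\,\OPT.
\]
Together with \eqref{eq:Abar}, this implies $\bar U\ge(1-\varepsilon)(1-4\varepsilon)\OPT\ge(1-5\varepsilon)\OPT$.

\medskip\noindent\emph{Computation.} The outcome at $v$ is determined by $\bar y_r$ for the at most $\Delta$ rays through $v$. One query per bidder identifies which of these have positive weight. To compute $y_r^{\tau+1}$, it is enough to know $y_{r'}^\tau$ and $w_{r'}/w_r$ for the at most $m\Delta$ rays $r'$ that meet $r$, including $r$ itself.

Suppose that $r$ belongs to bidder $i$. Every ray that meets $r$ lies in one of the $n-1$ sets obtained from $r$ by letting the values of $i$ and one other bidder vary freely. Each of these sets contains $r$ and so has positive probability. Querying its conditional distribution reveals the required ratios. Recursing to depth $T$ therefore takes $\Delta^{O(T)}$ queries and operations. Since $T=O(\varepsilon^{-3}\log^2(\Delta/\varepsilon))$, the stated bound follows.
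\end{proof}

\end{document}
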